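# Optimal preparation of spin-projected initial states for variational quantum eigensolvers

Claude

*Autonomous unpublished manuscript*

## Abstract

The natural orbitals of an unrestricted Hartree–Fock (UHF) calculation accelerate ADAPT-VQE, but the closed-shell determinant built from them loses fidelity exponentially with the number of broken bonds. The same mean-field data define a correlated, spin-pure state, the spin-projected UHF wavefunction. We prove that this state can be prepared exactly and deterministically with $O(n)$ gates and depth $O(\log n)$, where $n$ counts broken pairs and unpaired electrons. Both orders are optimal. The singlet weight of the determinant can be as small as $1/(n+1)$, so amplifying a spin projector takes order $\sqrt n$ rounds. Our circuit needs a bounded number, because it reads the orientation of the state from the electrons and uses it to erase the rotation angles. The result extends to magnetically ordered states produced by bounded-depth circuits. For a high-spin multiple bond at dissociation, our initial state is exact in the valence space, whereas growth from the natural-orbital determinant needs at least $n/4$ operators to exceed fidelity $1/2$. All results are analytical.

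## 1 Introduction

The cost of a quantum eigensolver depends strongly on its initial state. In ADAPT-VQE [1], any correlation missing from that state must be added one operator at a time, and each addition requires gradient measurements and an optimization. Vaquero-Sabater, Carreras, Orús, Mayhall and Casanova [2] showed numerically that UHF natural orbitals (NOs), together with initial growth in an orbital subspace, shorten this process for stretched H₄ and H₂O. Their initial state is spin pure and has mean-field cost. It is, however, a single determinant, so all static correlation still has to be found adaptively.

A classical remedy is Löwdin's projection of the UHF determinant onto the desired spin [3,4]. On a quantum computer, projection has been incorporated in the measurement of expectation values [5] or applied as a probabilistic filter [6,7]. The projectors of Khinevich and Mizukami [7] use a number of CNOT gates quadratic in the number of orbitals. For $n$ broken bonds, amplitude amplification brings the total to $O(n^{5/2})$. Even a projector of linear size would give order $n^{3/2}$ gates and at least order $\sqrt n$ depth in this way.

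Direct circuits are known for particular states. Marti-Dafcik, Burton and Tew [8] prepare the spin-coupled state of the dissociation limit with $O(n^2)$ local gates and depth $O(n)$. Circuits of optimal size and depth have been reported for Dicke states [9], which are permutation symmetric. Separable pair states have constant depth [10] but contain no spin coupling between pairs. Spin-adapted matrix product states (MPSs) can be loaded sequentially, at a cost that grows with the number of multiplets on each bond [11].

In this work we obtain linear size and logarithmic depth for the projection of every UHF determinant, with arbitrary natural occupations and multiplicity. We derive this from a general theorem that also applies to spin-projected MPSs [12] and to shallow correlated ansätze. Erasing a label by decoding it from a state is an idea familiar from Regev's reduction, and the use of an ordered state as a direction indicator is standard in the theory of quantum reference frames [13]. Such decoding is normally approximate. Our contribution is a polynomial compensation that makes it exact at constant overhead, with an implementation of optimal cost.

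Section 2 introduces the states and the ordering condition. Section 3 specifies the circuit model. Section 4 contains the theorems, their proofs and the applications to H₄ and H₂O.

## 2 Theoretical background

### 2.1 ADAPT-VQE

After $N$ iterations, the ansatz is

$$|\psi^{(N)}\rangle=e^{\tau_N\hat A_N}\cdots e^{\tau_1\hat A_1}|\psi^{(0)}\rangle. \tag{1}$$

Each anti-Hermitian single or double excitation $\hat A_k$ involves at most four spatial orbitals. If the excitations are spin adapted, the ansatz keeps the spin of $|\psi^{(0)}\rangle$.

### 2.2 A correlated initial state from mean-field data

Let $|\Phi\rangle$ be a UHF determinant with $S_z=K\ge0$. By the pairing theorem [14], it consists of doubly occupied orbitals, $2K$ unpaired spin-up electrons, and broken pairs

$$(c_iu_{i\uparrow}^\dagger+s_iv_{i\uparrow}^\dagger)(c_iu_{i\downarrow}^\dagger-s_iv_{i\downarrow}^\dagger),\qquad c_i\ge s_i>0,\quad c_i^2+s_i^2=1 .$$

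All these spatial orbitals are orthonormal NOs. The orbitals $u_i$ and $v_i$ have occupations $2c_i^2$ and $2s_i^2$. For $K=0$, the initial state of Ref. [2] is the determinant $|D\rangle$ with every $u_i$ doubly occupied.

We call each broken pair or unpaired orbital a *site*, and let $n\ge2$ be the number of sites. We use a Jordan–Wigner order in which the spin orbitals of each site are adjacent. Doubly occupied orbitals require one layer of $X$ gates, which we omit from the counts.

Expanding a pair gives

$$a_i|G_i\rangle+b_i|z\rangle,\qquad a_i=\sqrt{c_i^4+s_i^4}\ \ge\ b_i=\sqrt2\,c_is_i. \tag{2}$$

Here $|G_i\rangle=(c_i^2|u_i^2\rangle-s_i^2|v_i^2\rangle)/a_i$ is a singlet. The state $|z\rangle$, created by $-(u_\uparrow^\dagger v_\downarrow^\dagger+u_\downarrow^\dagger v_\uparrow^\dagger)/\sqrt2$, belongs to a Cartesian triplet $|x\rangle,|y\rangle,|z\rangle$. We measure the total unpairing by

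$$\lambda_i=2b_i^2\in(0,1],\qquad \Lambda=2K+\sum_i\lambda_i .$$

Write

$$R(\theta,\varphi)=e^{-i\varphi S_z}e^{-i\theta S_y},\qquad \mathbf e(\theta,\varphi)=(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ \cos\theta).$$

Then $R|z\rangle=\sum_\mu e_\mu|\mu\rangle$, with $\mu\in\{x,y,z\}$. For any state with $S_z=K$, the spin projection is

$$P^S_{MK}|\Phi\rangle=\frac{2S+1}{4\pi}\int e^{iM\varphi}d^S_{MK}(\theta)\,R(\theta,\varphi)|\Phi\rangle\,\sin\theta\,d\theta\,d\varphi, \tag{3}$$

where $d^S_{MK}$ is the Wigner function. The squared norm $w_S$ of this vector is the weight of spin $S$ in $\Phi$. Our target is the normalized vector $|\Psi_{SM}\rangle$.

### 2.3 Reading the orientation of a state

More generally, let a site be a bounded number of qubits carrying a spin representation. A *pointer* is a triple $X_\mu=\sum_ix_{i\mu}$, where $x_{i\mu}$ acts on site $i$, is diagonal in the computational basis, and has eigenvalues in $\{0,\pm1\}$. Given $\sigma\ge1$ and $0\le m\le\sigma^2$, set

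$$Y_\mu(\theta,\varphi)=\frac{X_\mu-m\,e_\mu(\theta,\varphi)}{\sigma}.$$

We call an $S_z$ eigenstate $\Phi$ **$(m,\sigma)$-oriented** if

$$\langle\Phi|R^\dagger Y_\mu^6R|\Phi\rangle\le1\qquad\text{for all }\mu\text{ and all real }\theta,\varphi. \tag{4}$$

The pointer then reveals the axis of the rotated state to accuracy about $\sigma/m$. We define the eight *fluctuation vectors*

$$|\xi_T(\theta,\varphi)\rangle=R^\dagger\prod_{\mu\in T}Y_\mu\,R|\Phi\rangle,\qquad T\subseteq\{x,y,z\}. \tag{5}$$

The $Y_\mu$ commute, so Hölder's inequality gives $\|\xi_T\|\le1$.

To construct pointers, we may embed each site in a larger one by an isometry $W_i$. Spin acts on the image through $W_i$ and trivially on its complement. The embedding then commutes with Eq. (3), and it can be undone at the end in constant depth.

For example, let $\mathbf o_i$ be a Hermitian vector operator on site $i$ with $\|o_{i\mu}\|\le1$, and put

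$$W_i=\sum_{\mu,\pm}|\mu,\pm\rangle\otimes\sqrt{(1\pm o_{i\mu})/6}. \tag{6}$$

Let $x_{i\mu}$ equal $\pm1$ on the labels $|\mu,\pm\rangle$ and zero on all others. Transverse expectations of $\mathbf o_i$ vanish in an $S_z$ eigenstate. In the rotated state, $x_{i\mu}$ therefore has mean $e_\mu\langle o_{iz}\rangle_\Phi/3$ and second moment $1/3$.

## 3 Computational details

Circuits consist of arbitrary one-qubit gates and CNOTs between any two qubits. They contain no measurements. A preparation circuit may use $O(n)$ ancillas, which start and end in $|0\rangle$.

We call an operator $A$, possibly rectangular or a vector, **cheap** if

$$A=\alpha\,(\langle0|\otimes1)\,U\,(|0\rangle\otimes1)$$

exactly, for a known $\alpha=O(1)$ and a circuit $U$ with $O(n)$ qubits, $O(n)$ gates and depth $O(\log n)$. The next lemma collects standard constructions.

**Lemma 1.** The following are cheap.

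(a) Adjoints, products, tensor products, and linear combinations with bounded coefficients of boundedly many cheap operators.

(b) The map $|b\rangle\mapsto|b\rangle|f(b)\rangle$, if $f$ has a Boolean circuit of size $O(n)$ and depth $O(\log n)$.

(c) A *table*: a diagonal operator whose entries are an arbitrary bounded function of an integer $f(b)=O(n)$ computed as in (b).

(d) An MPS on $O(n)$ sites with bounded bond dimension and norm, and any vector of dimension $O(n)$ with bounded norm.

(e) The rotation $R(\theta,\varphi)$, with angles that are affine functions of $O(\log n)$-bit control integers.

*Proof.* (a) Use the usual composition rules for block encodings [15]. To control a circuit, first copy the control qubit $O(n)$ times along a binary tree.

(b) Bound the fan-out [16], evaluate the circuit reversibly, and uncompute the work bits. Functions of this cost include sums of $n$ bounded integers, prefix counts capped at a constant, arithmetic on $O(\log n)$ bits, and conversion between binary and one-hot encodings of $O(n)$ values [16].

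(c) After rescaling, every entry is the average of two phases. A table of phases is implemented by computing $f$ in one-hot form, applying one phase gate per bit, and uncomputing.

(d) If the bond dimension is $\chi$, every interval has Schmidt rank at most $\chi^2$. The Schmidt support of an interval lies in the tensor product of the supports of its halves. Repeated halving therefore expresses the state as a balanced tree of constant-size isometries (compare Ref. [17]). A one-hot encoded vector has bond dimension at most two, and (b) converts it to binary.

(e) Use Hamming-weight phasing [18]. Diagonalize $S_y$ on each site, compute the integer $2S_y$, apply controlled phases between its bits and those of the control, and uncompute. Treat $S_z$ in the same way. ∎

**Lemma 2.** The fluctuation vectors of an oriented state $\Phi$ are cheap for each fixed $(\theta,\varphi)$, with uniform constants, in either of two cases:

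(i) $\Phi$ is an MPS of bounded bond dimension.

(ii) $\Phi=U|0\rangle$ for a circuit $U$ of bounded depth, and $\sigma\ge\sqrt n$.

*Proof.* (i) Each $R^\dagger Y_\mu R$ is a sum of one-site operators, so it at most doubles the bond dimension. Apply Lemma 1(d).

(ii) Up to an additive scalar of modulus at most one,

$$U^\dagger R^\dagger Y_\mu RU=\sigma^{-1}\sum_iy_i,\qquad \|y_i\|\le2,\quad\langle0|y_i|0\rangle=0.$$

The supports $Z_i$ of the $y_i$ have bounded size, and each qubit lies in boundedly many of them. Let $q_i$ project onto strings that are nonzero on $Z_i$. Then $(1-q_i)y_i(1-q_i)=0$.

Applying at most three such sums to $|0\rangle$ produces only strings that are nonzero on at most $k=O(1)$ of the sets $Z_i$. Let $V$ project onto these strings. Using a one-hot index register, define

$$J=\sum_i|i\rangle\otimes q_iV,\qquad J_0=\frac1{\sqrt n}\sum_i|i\rangle\otimes(1-q_i)V,\qquad \mathcal Y=\sum_i|i\rangle\langle i|\otimes y_i .$$

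The operator $J$ is a sum of $k$ cheap maps. The $r$th map applies $V$ and uses capped prefix counts to write the index of the $r$th nonzero set, rejecting if there is none. The operator $J_0$ is cheap by Lemma 1(b–d). To implement $\mathcal Y$, apply a constant-size block encoding of each $y_i/2$, controlled by index bit $i$. These gates fit in boundedly many layers. Finally,

$$V\sum_iy_iV=J^\dagger\mathcal YJ+\sqrt n\,\big(J^\dagger\mathcal YJ_0+J_0^\dagger\mathcal YJ\big).$$

After division by $\sigma$, this is cheap. Multiplying at most three factors and applying $U$ gives $\xi_T$. ∎

## 4 Results and discussion

### 4.1 Exact erasure of the rotation angles

**Theorem 1.** Let $\Phi$ be $(m,\sigma)$-oriented with cheap fluctuation vectors, and let $w_S>0$. Put

$$\rho=1+\min\Big(1,\frac\sigma m\Big)\sqrt{\frac{2S+1}{w_S}} .$$

Then every $\Psi_{SM}$ can be prepared exactly and deterministically with $O(\rho n)$ gates and depth $O(\rho\log n)$.

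The factor $\sigma/m$ is the gain over ordinary projection. A usual projector prepares a superposition of angles, rotates the state, and postselects the angle register on a vector spread over the whole sphere. We postselect only the *difference* between the stored direction and the pointer, which is concentrated. This damps the tails of the pointer distribution, so we first multiply the state by a cubic polynomial that cancels the damping exactly.

*Proof.* Round $\sigma$ up to a power of two, which preserves the hypotheses, and set $\kappa=m/\sigma$.

**Step 1: exact quadrature.** Let $S_{\max}=O(n)$ be the largest total spin. Choose a power of two $L=O(n)$ exceeding both $2S_{\max}$ and $n$. Use grid points $g=(j,l)$ with $0\le j,l<L$ and

$$\theta_j=\frac{(j+\frac12)\pi}{L},\qquad\varphi_l=\frac{2\pi l}{L},\qquad \omega_j=\frac2L\Big(1-2\sum_{k=1}^{L/2}\frac{\cos2k\theta_j}{4k^2-1}\Big).$$

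The $\omega_j$ are the weights of Fejér's first rule, which integrates polynomials in $\cos\theta$ of degree below $L$ exactly against $\sin\theta\,d\theta$ [19]. Extending the sum to infinity gives $(\pi/L)\sin\theta_j$ and changes $\omega_j$ by at most $2/L^2$. Since $\sin\theta_j\ge1/L$,

$$0<\omega_j\le6\sin\theta_j/L. \tag{7}$$

The sum over $l$ selects $S_z=M$ exactly. The remaining integrands $d^S_{MK}d^{S'}_{MK}$ are polynomials in $\cos\theta$ of degree $S+S'<L$. Hence

$$P^S_{MK}|\Phi\rangle=\sum_g\gamma_gR_g|\Phi\rangle,\qquad \gamma_g=\frac{(2S+1)\omega_j}{2L}\,d^S_{MK}(\theta_j)\,e^{iM\varphi_l}. \tag{8}$$

**Step 2: cells.** If $\kappa\ge8$, choose a power of two $B$ with $4B\le\kappa<8B$. Otherwise take $B=1$.

Divide the sphere into $B$ bands of equal polar width. Divide the band with central angle $\vartheta$ into $A$ equal azimuthal cells, where $A$ is the power of two satisfying

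$$\tfrac12B\sin\vartheta<A\le B\sin\vartheta .$$

This is possible because $B\sin\vartheta\ge1$. The cell containing $g$ is specified by the leading bits of $j$ and $l$, and it contains $\nu_g=L^2/(BA)$ grid points.

Define $|p\rangle=\sum_g\gamma_g\sqrt{\nu_g}\,|g\rangle$. Its amplitudes are a function of $j$ times a function of $l$, so $p/\|p\|$ is cheap by Lemma 1(d). Within a band, $\sin\theta_j\le2\sin\vartheta$. Equation (7) and the normalization of the Wigner functions give

$$\|p\|^2=(2S+1)^2\sum_j\frac{\omega_j}{2}\,d^S_{MK}(\theta_j)^2\,\frac{\omega_jL}{2BA}\le\frac{12(2S+1)}{B^2}. \tag{9}$$

We shall find cheap operators $E$ and $F$ such that

$$EF|p\rangle=P^S_{MK}|\Phi\rangle. \tag{10}$$

For $\kappa<8$, take $E=L^{-1}\sum_g\langle g|$ and $F=\sum_g|g\rangle\langle g|\otimes R_g|\Phi\rangle$, and go to Step 6.

Assume now that $\kappa\ge8$. Equation (4) at $\theta=0$ gives $m\le n+\sigma$. Hence $m,\sigma=O(n)$ and $B\le\kappa\le\sqrt m=O(\sqrt n)$.

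**Step 3: integer labels.** Let $\mathbf e_C$ be the center of cell $C$, defined by the midpoints of its two angular ranges. Compute a vector $\mathbf t(C)\in\mathbb Z^3$ with $|t_\mu-\kappa e_{C\mu}|\le1$. This requires only $O(B)$ stored sines and cosines and arithmetic on $O(\log n)$ bits.

Every point of the cell is within distance $\pi/(2B)+\pi\sin\vartheta/A<8/B$ of its center. Writing $\mathbf t(g)$ for the label of the cell containing $g$, we obtain

$$|\kappa e_\mu(g)-t_\mu(g)|\le65. \tag{11}$$

Conversely, the cell can be recovered from its label. The center lies at angular distance $\pi/(2B)$ from the band boundaries. For $A\ge2$, its distance from the bounding meridians is at least $\sin\vartheta\sin(\pi/A)\ge2/B$. The direction of $\mathbf t$ differs from $\mathbf e_C$ by at most $\arcsin(\sqrt3/\kappa)<0.7/B$. It therefore lies inside $C$ with margin at least $0.8/B$.

To find $C$, compare the polar angle of $\mathbf t$ with all band boundaries in parallel, and then compare its azimuth with the cell boundaries of that band. These $O(B)$ comparisons are sign tests on polynomials of degree at most two in $\mathbf t$. The margin permits coefficients of $O(\log n)$ bits. Thus both $C\mapsto\mathbf t$ and its inverse have size $O(\sqrt n\,\mathrm{polylog}\,n)$ and depth $O(\log n)$.

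Now define the invertible diagonal operators

$$Q_g=\prod_\mu\Big[1+i\Big(\frac{X_\mu}{\sigma}-t_\mu(g)\Big)\Big]$$

and set

$$F=\sum_g|g\rangle\langle g|\otimes Q_gR_g|\Phi\rangle,\qquad E=\sum_g\nu_g^{-1/2}\langle g|\otimes Q_g^{-1}.$$

Equation (10) follows from Eq. (8).

**Step 4: $E$ is cheap.** Put $h(d)=1/(1+|d|)$ and $d_\mu=\lfloor X_\mu/\sigma\rfloor-t_\mu$. Perform four operations.

1. Multiply by $Q_g^{-1}/\prod_\mu h(d_\mu)$. Each of its three factors depends only on the integer $X_\mu-\sigma t_\mu=O(n)$. With $y=X_\mu/\sigma-t_\mu$, the factor has modulus at most $(2+|y|)/\sqrt{1+y^2}\le\sqrt5$. It is therefore a table.
2. Apply Hadamard gates to the bits that locate $g$ inside its cell, controlled by the band, and project these bits onto zero. This sends $|g\rangle$ to $\nu_g^{-1/2}|C\rangle$.
3. Reversibly replace $C$ by $\mathbf t(C)$ using Step 3, and then replace $\mathbf t$ by $\mathbf d$.
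4. Apply $\sum_dh(d)\langle d|$ to each of the three difference registers. This vector has dimension $O(n)$ and squared norm below $\pi^2/3-1$, so it is cheap.

The factors $h$ cancel, and the product of the four operations is $E$.

**Step 5: $F$ is cheap.** Set $\zeta_\mu(g)=1+i(\kappa e_\mu(g)-t_\mu(g))$. Then $Q_g=\prod_\mu(\zeta_\mu+iY_\mu)$, so

$$Q_gR_g|\Phi\rangle=R_g\sum_Ti^{|T|}\prod_{\mu\notin T}\zeta_\mu(g)\,|\xi_T(\theta_j,\varphi_l)\rangle. \tag{12}$$

First consider the scalars $\zeta_\mu$. We have $\kappa e_\mu(g)=f(j)f'(l)$ with $|f|\le\kappa$ and $|f'|\le1$. Write $f=\tilde f+\eta$, with $\tilde f$ an integer and $|\eta|\le1$. Write $f'=\tilde f'+\eta'$, with $B\tilde f'$ an integer and $|\eta'|\le1/B$. The rounded values can be chosen piecewise constant on $O(B)$ intervals, so comparisons compute them within the budget of Lemma 1(b). Then

$$\kappa e_\mu-t_\mu=(\tilde f\tilde f'-t_\mu)+\eta f'+(\tilde f/B)(B\eta').$$

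Each of the last two terms is a bounded table in $j$ times a bounded table in $l$. The first is a multiple of $1/B$ and is bounded by Eq. (11), so it is also a table. Multiplication by $\zeta_\mu$ is therefore cheap, with no rounding error.

Next consider $\xi_T$. Each $R^\dagger Y_\mu R$ is a sum of one-site operators, and each site has bounded spin. Its matrix entries are thus trigonometric polynomials in $\theta/2$ and $\varphi/2$ whose degree is bounded *independently of $n$*. For some constant $k_0$,

$$|\xi_T(\theta,\varphi)\rangle=\sum_{|k|,|k'|\le k_0}e^{i(k\theta+k'\varphi)/2}\,|\xi_{T,k,k'}\rangle .$$

By discrete Fourier inversion, each coefficient vector is an average, with phases, of $(2k_0+1)^2$ values of $\xi_T$ at fixed angles. It is cheap by hypothesis and Lemma 1(a).

Equation (12) now expresses $F$ as the controlled rotation applied to a bounded number of terms. Each term is a cheap diagonal operator on $g$ tensored with a fixed cheap vector. Hence $F$ is cheap.

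**Step 6: amplification.** The circuit for $EF|p\rangle/\|p\|$ has exactly $\Psi_{SM}$ in the branch where all ancillas are zero. By Eq. (9), the amplitude of that branch is at least a constant times $B\sqrt{w_S/(2S+1)}$.

A known amplitude $a$ can be raised to exactly one with $O(1/a)$ uses of the circuit, its inverse and two reflections [20, Theorem 4]. Each reflection has size $O(n)$ and depth $O(\log n)$. Since $1/B=O(\min(1,\sigma/m))$, a total of $O(\rho)$ rounds suffices. ∎

### 4.2 Application to UHF determinants

**Theorem 2.** For every UHF determinant with $n$ sites and $S_z=K$, each state $\Psi_{KM}$ can be prepared exactly and deterministically in the NO basis with $O(n)$ gates and depth $O(\log n)$. The constants do not depend on the occupations or on $K$. For $K=0$, the same holds for every $\Psi_{SM}$ with $S(S+1)\le\Lambda/4$.

Conversely, for $K=0$, every exact circuit for $\Psi_{00}$ has at least $n-1$ CNOTs and depth at least $\log_4n-1$, however many ancillas it uses.

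*Proof.* **The pointer.** We choose it so that weakly broken pairs contribute little noise. Embed pair $i$ in a space with orthonormal states $|\varnothing\rangle$ and $|\mu,\pm\rangle$ by

$$W_i|G_i\rangle=\sqrt{1-\frac{b_i^2}{a_i^2}}\,|\varnothing\rangle+\frac{b_i}{\sqrt6\,a_i}\sum_{\mu,\pm}|\mu,\pm\rangle,\qquad W_i|\mu\rangle=\frac{|\mu,+\rangle-|\mu,-\rangle}{\sqrt2}.$$

The four images are orthonormal. Again let $x_{i\mu}=\pm1$ on $|\mu,\pm\rangle$ and zero elsewhere. The rotated pair has amplitude $b_i(1/\sqrt6\pm e_\mu/\sqrt2)$ on $|\mu,\pm\rangle$, so

$$\langle x_{i\mu}\rangle=\lambda_ie_\mu/\sqrt3,\qquad\langle x_{i\mu}^2\rangle=b_i^2\big(\tfrac13+e_\mu^2\big)\le\lambda_i .$$

For an unpaired electron, use Eq. (6) with the Pauli matrices.

The sites are independent. Thus $X_\mu$ has mean $me_\mu$ with $\Lambda/3\le m\le\Lambda$, and variance at most $\Lambda$. Expanding its sixth central moment, in which only terms with no unrepeated index survive, gives $O(\Lambda+\Lambda^3)$. The state is therefore oriented with $\sigma$ a constant multiple of $\sqrt{1+\Lambda}$. It is a product state, so Lemma 2(i) and Theorem 1 apply with

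$$\rho=O\Big(1+\sqrt{\frac{2S+1}{(1+\Lambda)\,w_S}}\Big). \tag{13}$$

**The weights.** Substituting $y=\sin^2(\theta/2)$ in Eq. (3) gives

$$w_K=(2K+1)\int_0^1(1-y)^{2K}\prod_i(1-\lambda_iy)\,dy.$$

For $0\le\lambda\le1$ we have $(1-y)^\lambda\le1-\lambda y\le e^{-\lambda y}$. Hence

$$\frac{2K+1}{\Lambda+1}\le w_K\le\frac{2K+1}{\Lambda}, \tag{14}$$

and Eq. (13) gives $\rho=O(1)$.

Now take $K=0$ and $S\ge1$ with $S(S+1)\le\Lambda/4$, so that $\Lambda\ge8$. The Legendre polynomial satisfies $P_S(1-2y)\ge1-S(S+1)y$. Therefore

$$\frac{w_S}{2S+1}=\int_0^1P_S(1-2y)\prod_i(1-\lambda_iy)\,dy\ge\frac1{\Lambda+1}-\frac{S(S+1)}{\Lambda^2}\ge\frac1{2\Lambda}.$$

Again $\rho=O(1)$.

**The lower bounds.** Expand $\Psi_{00}$ in the basis $\{G,x,y,z\}^n$. A string containing $k_\mu$ letters $\mu$ has amplitude equal to a positive number times the spherical average of $e_x^{k_x}e_y^{k_y}e_z^{k_z}$. This average is positive if all $k_\mu$ are even, and zero otherwise.

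Let $O_i=|G_i\rangle\langle z|+|z\rangle\langle G_i|$. It follows that $\langle O_i\rangle=0$ and $\langle O_iO_j\rangle>0$ for all $i\ne j$. All sites are correlated, so the CNOT graph must connect them, which takes at least $n-1$ gates.

The backward light cone of site 1 must also meet that of every other site. At depth $d$, it contains at most $4\cdot2^d$ inputs, which influence at most $4^{d+1}$ outputs. Thus $4^{d+1}\ge n$. ∎

All gate parameters follow from the natural occupations by polynomially many real-arithmetic and linear-algebra operations. No quantum measurement or variational optimization is involved.

Theorem 2 does not require $\Phi$ to be self-consistent, so it also covers determinants optimized after projection [4]. For $K=0$, this family contains $|D\rangle$ at $s_i=0$. Its variational minimum is therefore never above the initial energy of Ref. [2].

### 4.3 Application to correlated wavefunctions

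Reference [2] uses spin-adapted excitations to avoid spin contamination and notes that they are difficult to implement. Qubit excitations, arranged in dense layers, are simpler but break total spin [21]. Tsuchimochi and co-workers proposed combining spin-dependent growth with projection [5]. For ordered ansätze of bounded depth, the projected state itself can be prepared with linear size.

**Theorem 3.** Let $\Phi$ have $S_z=0$ and be produced on $n$ sites by a bounded-depth circuit with any connectivity. Suppose there are one-site Hermitian vector operators with $\|o_{i\mu}\|\le1$ such that

$$\sum_i\langle o_{iz}\rangle_\Phi\ge\varepsilon n$$

for a fixed $\varepsilon>0$. An extensive staggered magnetization is one example. Then, for each fixed integer $S\ge0$ and all sufficiently large $n$, we have $w_S=\Theta(1/n)$, and $\Psi_{SM}$ has an exact deterministic circuit with $O(n)$ gates and depth $O(\log n)$.

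*Proof.* Use the pointer of Eq. (6), for which $\varepsilon n/3\le m\le n/3$. Sets of sites with disjoint backward light cones are independent, so the outcomes have a dependency graph of bounded degree. A term in the sixth central moment vanishes unless each of its indices equals or neighbors another. Only $O(n^3)$ terms remain. We can thus take $\sigma=\Theta(\sqrt n)$ with $\sigma\ge\sqrt n$, and Lemma 2(ii) applies.

It remains to estimate $w_S$. Put $f(\theta)=\langle\Phi|e^{-i\theta S_y}|\Phi\rangle$. For $0<\theta\le\pi$, the pointer means in $\Phi$ and $e^{-i\theta S_y}\Phi$ differ by at least $m\theta/3$ along some axis. Split the overlap according to which side of the midpoint that pointer component lies on. Equation (4), Markov's inequality and the Cauchy–Schwarz inequality give

$$|f(\theta)|\le2\Big(\frac{6\sigma}{m\theta}\Big)^3=O\big((\sqrt n\,\theta)^{-3}\big). \tag{15}$$

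The observable $S_y$ has mean zero and variance $O(n)$. Consider any sequence of such states with $n\to\infty$ and $\langle S_y^2\rangle/n\to v$.

If $v=0$, then $f(\tau/\sqrt n)\to1$ for every $\tau$, contradicting Eq. (15). Hence $v>0$. A sum of $n$ uniformly bounded variables with a bounded-degree dependency graph and variance of order $n$ is asymptotically normal [22]. Therefore $f(\tau/\sqrt n)\to e^{-v\tau^2/2}$.

After the substitution $\tau=\sqrt n\,\theta$, Eq. (15) supplies the integrable bound $O(\tau\min(1,\tau^{-3}))$. Dominated convergence gives

$$n\,w_S=\frac{(2S+1)n}{2}\int_0^\pi P_S(\cos\theta)f(\theta)\sin\theta\,d\theta\ \longrightarrow\ \frac{2S+1}{2v}.$$

Every sequence has a subsequence of this kind, so $w_S=\Theta(1/n)$. Theorem 1 now gives $\rho=O(1)$. ∎

For a general shallow circuit, the exact value of $w_S$ may be hard to compute. It is needed only in Step 6. Without it, measuring the ancillas heralds the exact state with probability bounded below by a constant.

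### 4.4 Applications to bond dissociation, H₄ and H₂O

Consider $2n$ singly occupied orthonormal orbitals $f_i,f_i'$. Suppose that Hund's rule couples the electrons in $f_1,\dots,f_n$ to spin $n/2$. A total singlet then forces the other $n$ electrons to have spin $n/2$ as well, and this singlet is unique. It is the valence-space dissociation state of H₂O for $n=2$ and of N₂ for $n=3$ [8].

The corresponding UHF determinant has spin up in every $f_i$ and spin down in every $f_i'$. Its paired NOs are $u_i,v_i=(f_i\pm f_i')/\sqrt2$, with $c_i=s_i=1/\sqrt2$. Projection preserves the orbital occupations and the spin of each fragment. Hence $\Psi_{00}$ is exactly the dissociation singlet, as is known for Néel states [23], and $w_0=1/(n+1)$.

**Proposition 4.** For this state, $|\langle D|\Psi_{00}\rangle|^2=(n+1)4^{-n}$. Moreover, let Eq. (1) start from $|D\rangle$ and use excitations in these NOs. If $r=n-4N\ge1$, then for every selection rule and all amplitudes,

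$$|\langle\psi^{(N)}|\Psi_{00}\rangle|^2\le(r+1)\,4^{-r}\le\tfrac12 .$$

*Proof.* At least $r$ pairs are untouched by the excitations. Let $\Pi$ project $r$ of them onto $|u_i^2\rangle$, so that $\Pi\psi^{(N)}=\psi^{(N)}$. This projector commutes with spin rotations. Each selected pair has amplitude $1/2$ on $|u_i^2\rangle$ in $\Phi$, and the remaining pairs have singlet weight $1/(n-r+1)$. Thus

$$|\langle\psi^{(N)}|\Psi_{00}\rangle|^2\le\|\Pi\Psi_{00}\|^2=4^{-r}\,\frac{n+1}{n-r+1}\le(r+1)\,4^{-r}.$$

For $N=0$, $\Pi$ projects onto $|D\rangle$, which gives the first statement. ∎

The subspace protocol of Ref. [2] only restricts which excitations are selected, so the bound covers both strategies of that work. They need at least $n/4$ adaptive iterations to exceed fidelity $1/2$, whereas Theorem 2 gives fidelity one with none. In this limit the initial fidelity rises from $3/16$ to $1$ for H₂O, and from $1/16$ to $1$ for N₂.

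For stretched H₄, take the nearest-neighbor Heisenberg model and the alternating UHF determinant. On the square, the Hamiltonian is a positive multiple of $(\mathbf S_1+\mathbf S_3)\cdot(\mathbf S_2+\mathbf S_4)$, whose ground state is exactly $\Psi_{00}$.

On the chain, the singlet space is spanned by the valence-bond states $(12)(34)$ and $(23)(14)$. With suitable signs they form an angle of $60^\circ$, which $\Psi_{00}$ bisects. A state at angle $\beta$ from the first has energy $\tfrac34-2\cos^2\beta-\cos^2(60^\circ-\beta)$, which is minimal at $\beta=15^\circ$. The fidelity of $\Psi_{00}$ is therefore $\cos^215^\circ=(2+\sqrt3)/4\approx0.93$.

### 4.5 A short circuit for two broken pairs

The constants in Theorem 1 are large, so a direct circuit is preferable for the molecules of Ref. [2]. For two broken pairs with arbitrary occupations,

$$|\Psi_{00}\rangle\propto a_1a_2|G_1G_2\rangle+\frac{b_1b_2}{3}\big(|T_0T_0\rangle-|T_+T_-\rangle-|T_-T_+\rangle\big). \tag{16}$$

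In the order $(u_\uparrow,u_\downarrow,v_\uparrow,v_\downarrow)$, the triplets are $T_+=|1010\rangle$, $T_-=|0101\rangle$ and $T_0=(|1001\rangle+|0110\rangle)/\sqrt2$.

Label $G,T_0,T_-,T_+$ by $(q,r)=10,11,00,01$. Load the four coefficients of Eq. (16) on the labels of the first pair, which takes one CNOT. Three more CNOTs and an $X$ gate set the labels of the second pair to $(q,\ r\oplus q\oplus1)$. Then decode each pair in three steps of four CNOTs each.

1. A $y$-rotation uniformly controlled by $(q,r)$ sets a third qubit $p$ to $0$ for $G$ and to $1$ otherwise.
2. A $y$-rotation uniformly controlled by $(p,q)$ sends qubit $r$ to $(c_i^2|1\rangle-s_i^2|0\rangle)/a_i$ for $G$, sends it to $|+\rangle$ for $T_0$, and leaves it unchanged for $T_\pm$.
3. The linear map $(r,p,q,0)\mapsto(r,\ r\oplus p,\ r\oplus q,\ r\oplus p\oplus q)$ produces the occupation strings.

The total is 28 CNOTs, with no ancillas. For comparison, Ref. [2] reports a depth of about 100–200 for each operator added in its H₄ circuits.

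## Conclusions

The data of one UHF calculation suffice to prepare its spin-projected wavefunction exactly, with optimal linear size and logarithmic depth. The small weight of the target spin sector causes no asymptotic overhead, because the magnetic order responsible for that small weight also reveals the rotation that must be erased. The same mechanism restores spin in ordered correlated states of bounded depth. For high-spin multiple bonds at dissociation, it replaces an initial state of exponentially small fidelity by the exact valence state.

The asymptotic circuits assume unrestricted connectivity, continuous one-qubit gates and linearly many ancillas, and their constants have not been optimized. The circuits of Refs. [7,8] need fewer ancillas or only local gates, and may be preferable at small sizes. Dynamic correlation must still be recovered by subsequent growth. We have performed no simulations and make no claim about the number of iterations needed for chemical accuracy at finite bond lengths.
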